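\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Minimizers at the threshold mass for a $4$-NLS]{Minimizers at the threshold mass for a fourth order nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\gamma,\beta,\alpha>0$ and $0<\sigma N\le 4$. We determine all the masses $c>0$ for which
\[
E(u):=\frac{\gamma}{2}\int_{\R^N}|\Delta u|^2\,dx-\frac{\beta}{2}\int_{\R^N}|\nabla u|^2\,dx-\frac{\alpha}{2\sigma+2}\int_{\R^N}|u|^{2\sigma+2}\,dx
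\]
has a minimizer under the constraint $\|u\|_2^2=c$. Earlier work gives the answer except at a threshold mass $c_0$, which is positive exactly when $\sigma\ge\max\{1,4/(N+1)\}$. We prove that, in this whole range and including its endpoints, a minimizer of mass $c_0$ exists if and only if $\sigma>1$. For $\sigma=1$ we compute the threshold: $c_0=4\sqrt{2\beta\gamma}/\alpha$ if $N=3$, and $c_0=4\pi^2\gamma/\alpha$ if $N=4$. In these two cases we also show that the minimizers of mass slightly above $c_0$ are radial and have a Bessel function as limiting profile.
\end{abstract}

\maketitle

\section{Introduction}

Standing waves $\varphi(t,x)=e^{i\lambda t}u(x)$ of the mixed dispersion equation
\begin{equation}\label{nls}
i\partial_t\varphi-\gamma\Delta^2\varphi-\beta\Delta\varphi+\alpha|\varphi|^{2\sigma}\varphi=0,\qquad (t,x)\in\R\times\R^N,
\end{equation}
correspond to solutions of
\begin{equation}\label{EL}
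\gamma\Delta^2u+\beta\Delta u+\lambda u=\alpha|u|^{2\sigma}u,\qquad u\in H^2(\R^N).
\end{equation}
We take $\gamma,\beta,\alpha>0$, so that the two dispersive terms compete, and $0<\sigma N\le4$. Stable waves are obtained from the problem
\[
m(c):=\inf_{u\in S(c)}E(u),\qquad S(c):=\{u\in H^2(\R^N):\|u\|_2^2=c\},
\]
where
\[
E(u):=\frac\gamma2\|\Delta u\|_2^2-\frac\beta2\|\nabla u\|_2^2-\frac{\alpha}{2\sigma+2}\|u\|_{2\sigma+2}^{2\sigma+2},
\]
and $\lambda$ then appears as a Lagrange multiplier. There is $c^*\in(0,\infty]$, finite exactly when $\sigma N=4$, such that $E$ is coercive on $S(c)$ for $c<c^*$ and $m(c)=-\infty$ for $c\ge c^*$, see \cite[Lemmas 2.2 and 7.2]{BFJ}. Set
\[
\sigma_N:=\max\Big\{1,\frac4{N+1}\Big\}.
\]
Boussa\"id, Fern\'andez and Jeanjean \cite[Theorem 1.2]{BFJ} showed, for $\sigma N<4$, that minimizers exist above a threshold $c_0$, and that $c_0=0$ if $\sigma<\sigma_N$. Fern\'andez, Jeanjean, Mandel and Mari\c s then proved that this condition on $\sigma$ is sharp.

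\begin{thm}[{\cite[Theorem 1.2]{FJMM}}]\label{known}
Assume $\gamma,\beta,\alpha>0$ and $0<\sigma N\le4$. There is $c_0\in[0,c^*)$ such that:
\begin{itemize}
\item[i)] $m(c)=-\frac{\beta^2}{8\gamma}c$ for $0<c\le c_0$, and $m(c)$ is not achieved for $0<c<c_0$;
\item[ii)] for $c_0<c<c^*$ one has $m(c)<-\frac{\beta^2}{8\gamma}c$, and minimizing sequences are precompact up to translations;
\item[iii)] $c_0>0$ if and only if $\sigma\ge\sigma_N$.
\end{itemize}
\end{thm}

This statement leaves out the mass $c=c_0$. At that mass there are always vanishing minimizing sequences, so the usual compactness argument cannot apply. Our first result decides every remaining case.

\begin{thm}\label{th1}
Assume $\gamma,\beta,\alpha>0$ and $\sigma_N\le\sigma\le4/N$. Then $m(c_0)$ is achieved if and only if $\sigma>1$. More precisely:
\begin{itemize}
\item[i)] If $\sigma>1$, the set $\cM$ of minimizers of $m(c_0)$ is nonempty and compact in $H^2(\R^N)$ up to translations.
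\item[ii)] If $\sigma=1$, so that $N\in\{3,4\}$, then $m(c_0)$ is not achieved, and
\[
c_0=\frac{4\sqrt{2\beta\gamma}}{\alpha}\quad\text{if }N=3,\qquad c_0=\frac{4\pi^2\gamma}{\alpha}\quad\text{if }N=4.
\]
\end{itemize}
Consequently, for all $0<\sigma N\le4$, the set of masses $c>0$ for which $m(c)$ is achieved is $[c_0,c^*)$ if $\sigma>1$ and $\sigma\ge\frac4{N+1}$, and it is $(c_0,c^*)$ otherwise.
\end{thm}

\begin{remark}$ $
\begin{itemize}
\item[a)] Point ii) is equivalent to the following inequalities for $u\in H^2\setminus\{0\}$, together with the optimality of their constants:
\[
\|u\|_4^2<\frac12\|u\|_2\|\Delta u+u\|_2\quad\text{in }\R^3,\qquad
\|u\|_4^2<\frac1{\pi\sqrt2}\|u\|_2\|\Delta u+u\|_2\quad\text{in }\R^4.
\]
\item[b)] In \cite[Lemma 4.1]{BFJ}, non-existence is asserted for all $c\in(0,c_0]$. By point i), the endpoint has to be removed when $\sigma>1$.
\item[c)] In case i) the set $\cM$ is orbitally stable, see Section~\ref{sect-ext}.
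\end{itemize}
\end{remark}

Here is an outline of the proof. As observed in \cite{FJMM}, $c_0$ is determined by the best constant in the inequality
\begin{equation}\label{GN}
\|u\|_{2\sigma+2}^{2\sigma+2}\le K\|\Delta u+u\|_2^2\,\|u\|_2^{2\sigma},
\end{equation}
and we have to decide whether this constant is attained. Compactness can only be lost through the concentration of $\wh u$ on the unit sphere. For $\sigma>\sigma_N$, the inequalities of \cite{FJMM} exclude this in a few lines. The real issue is the four limiting cases
\[
(N,\sigma)=(1,2),\quad(2,\tfrac43),\quad(3,1),\quad(4,1),
\]
where orders of magnitude say nothing and constants must be compared.

In the last two cases, we combine the sharp Fourier extension inequalities of Foschi \cite{Fo15} and of Carneiro and Oliveira e Silva \cite{CO} with an exact integration in the radial frequency. This shows that concentration is strictly better than any fixed function. In the first two cases the opposite happens. The plane is the hardest case: the exponent $2\sigma+2=14/3$ is not an even integer, $\wh u$ may concentrate on small arcs, and we know no explicit solution of the limiting problem. We reduce matters to one pair of antipodal arcs. Writing the Green function of $-\partial_t^2+\mu^2$ as an average over intervals, we then bound the contribution of this pair in terms of the sharp Strichartz and Sobolev constants on the line. An explicit function beats the resulting bound.

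Our second result shows that the two alternatives of Theorem~\ref{th1} correspond to different ways in which minimizers appear. Let $\psi(x):=|x|^{-\frac{N-2}2}J_{\frac{N-2}2}(|x|)$, where $J_\nu$ is the Bessel function.

\begin{thm}\label{th2}
Assume $\gamma,\beta,\alpha>0$ and $\sigma_N\le\sigma\le4/N$. Let $c_n\in(c_0,c^*)$ tend to $c_0$, and let $u_n$ be a minimizer of $m(c_n)$, with Lagrange multiplier $\lambda_n$.
\begin{itemize}
\item[i)] If $\sigma>1$, then $\liminf\lambda_n>\frac{\beta^2}{4\gamma}$. Up to translations, a subsequence of $\{u_n\}$ converges in $H^2(\R^N)$ to an element of $\cM$.
\item[ii)] If $\sigma=1$, then $\lambda_n\to\frac{\beta^2}{4\gamma}$ and $\|u_n\|_4\to0$. After suitable translations and multiplications by constant phases, $u_n$ is radial for all large $n$, and $u_n/\|u_n\|_4$ converges in $L^4(\R^N)$ to a positive multiple of $\psi\big(\sqrt{\beta/(2\gamma)}\,\cdot\big)$.
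\end{itemize}
\end{thm}

Let us relate this to the work on least action solutions of \eqref{EL} as $\lambda\downarrow\beta^2/(4\gamma)$. Lenzmann and Weth \cite{LW} proved that they are not radial when $N\ge2$ and $\sigma<2/(N-1)$. They also found the order of the least action and, for $\sigma\ge2/(N-1)$, its leading coefficient in terms of the Stein--Tomas constant. Section~\ref{sect-cubic} starts from the decomposition over spheres used in \cite{FJMM,LW}, and turns this asymptotic formula into a strict inequality valid for all $\lambda>\beta^2/(4\gamma)$. Our proof of Theorem~\ref{th2} shows that, for $N=3$, symmetry breaking does not occur at the limiting exponent $\sigma=1$, see Proposition~\ref{action}. Klein and Roudenko \cite{KR} recently obtained the rates for the mass of these solutions, along with numerical results. For $\sigma=4/(N+1)$ and $N\le3$ they find that this mass stays between two positive constants, which does not decide what happens at $c_0$.

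Section~\ref{sect-pre} collects preliminary facts, and Section~\ref{sect-ass} gives a criterion for existence at $c_0$. We check this criterion for $N=1,2$ in Sections~\ref{sect-van} and~\ref{sect-test}. The cubic case is treated in Section~\ref{sect-cubic}, where the proof of Theorem~\ref{th1} ends. Theorem~\ref{th2} is proved in Section~\ref{sect-limit}, and Section~\ref{sect-ext} contains consequences and open questions.

From now on $\sigma_N\le\sigma\le4/N$. In particular $N\le4$.

\begin{notation}
Functions are complex valued unless stated otherwise, $\|\cdot\|_r$ is the $L^r$ norm, $\langle\cdot,\cdot\rangle$ is the $L^2$ pairing, and $\wh u(\xi)=\int e^{-ix\cdot\xi}u(x)\,dx$. We write
\[
L:=\Delta+1,\qquad p:=2\sigma+2,\qquad\theta:=2/p,\qquad\Theta:=\theta^{-\theta}(1-\theta)^{\theta-1}.
\]
The operator $L$ is injective on $H^2(\R^N)$, and $\|Lu\|_2+\|u\|_2$ is an equivalent norm on this space.
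\end{notation}

\section{Preliminary results}\label{sect-pre}

Put $u(x)=b\,v(kx)$, with $k^2=\frac\beta{2\gamma}$ and $b^{2\sigma}=\frac{(\sigma+1)\beta^2}{4\alpha\gamma}$. Then $\|u\|_2^2=b^2k^{-N}\|v\|_2^2$ and
\[
E(u)+\frac{\beta^2}{8\gamma}\|u\|_2^2=\frac{\beta^2}{8\gamma}\,b^2k^{-N}\Phi(v),\qquad\text{where}\quad\Phi(v):=\|Lv\|_2^2-\|v\|_p^p.
\]
Following \cite{FJMM}, we write for $v\ne0$
\begin{equation}\label{factor}
\Phi(v)=\|Lv\|_2^2\big(1-\|v\|_2^{2\sigma}W(v)\big),\qquad W(v):=\frac{\|v\|_p^p}{\|Lv\|_2^2\|v\|_2^{2\sigma}},\qquad K:=\sup_{v\neq0}W(v).
\end{equation}
By \cite[Theorem 1.1]{FJMM}, given $\eta\in(0,1)$, the inequality
\begin{equation}\label{FJMM}
\|u\|_p\le C\|Lu\|_2^\eta\|u\|_2^{1-\eta}
\end{equation}
holds on $H^2(\R^N)$ if and only if
\begin{equation}\label{range}
\frac N2\Big(\frac12-\frac1p\Big)\le\eta\le\min\Big\{\frac12,\ \frac{N+1}2\Big(\frac12-\frac1p\Big)\Big\}.
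\end{equation}
For $\eta=\theta$ this is our standing assumption. Hence $K<\infty$, and \eqref{factor} gives
\begin{equation}\label{c0}
c_0=\Big(\frac{(\sigma+1)\beta^2}{4\alpha\gamma K}\Big)^{1/\sigma}\Big(\frac{2\gamma}\beta\Big)^{N/2}.
\end{equation}
Thanks to this scaling, we assume in all the proofs that $\gamma=2$, $\beta=4$ and $\alpha=p$. Then $E=\Phi-\|\cdot\|_2^2$, $c_0=K^{-1/\sigma}$ and $\beta^2/(4\gamma)=2$. The set of minimizers of $m(c_0)$ is
\[
\cM=\{u\in S(c_0):\Phi(u)=0\}=\{u\in S(c_0):W(u)=K\}.
\]

\begin{lem}\label{compact}
Let $\{u_n\}\subset H^2(\R^N)$ satisfy $\|u_n\|_2^2\to c_0$.
\begin{itemize}
\item[i)] If $W(u_n)\to K$, then $\{u_n\}$ is bounded in $H^2(\R^N)$ and $\Phi(u_n)\to0$.
\item[ii)] If $\{u_n\}$ is bounded in $H^2(\R^N)$, $\Phi(u_n)\to0$ and $\limsup\|u_n\|_p>0$, then, up to translations, a subsequence converges in $H^2(\R^N)$ to an element of $\cM$.
\end{itemize}
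\end{lem}

\begin{proof}
i) Fix $c_1\in(c_0,c^*)$. By \eqref{factor}, $\Phi(\sqrt{c_1}\,u_n/\|u_n\|_2)<0$ for large $n$. Coercivity on $S(c_1)$ gives the boundedness, and then $\Phi(u_n)\to0$ by \eqref{factor}.

ii) By Lions' lemma \cite[Lemma I.1]{Li} and interpolation, after translations and along a subsequence, $u_n\rightharpoonup u\ne0$ in $H^2(\R^N)$ and $u_n\to u$ a.e. Set $v_n:=u_n-u$. Then $\|v_n\|_2^2\to c_0-\|u\|_2^2<c_0$, and the Brezis--Lieb lemma \cite{BL} yields $\Phi(u)+\Phi(v_n)\to0$. By \eqref{factor},
\begin{equation}\label{lower}
\Phi(v)\ge\|Lv\|_2^2\big(1-(\|v\|_2^2/c_0)^\sigma\big),\qquad\forall\,v\in H^2(\R^N).
\end{equation}
So both terms are nonnegative for large $n$. Therefore $\Phi(u)=0$ and $\Phi(v_n)\to0$. Since $Lu\ne0$, \eqref{lower} forces $\|u\|_2^2=c_0$. Thus $\|v_n\|_2\to0$, and $\|Lv_n\|_2\to0$ by \eqref{lower} again.
\end{proof}

We shall use two sharp inequalities on the line, which go back to Sz.-Nagy \cite{Na}:
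\begin{equation}\label{nagy}
\|w\|_6^6\le\frac4{\pi^2}\|w'\|_2^2\|w\|_2^4,\qquad\|w\|_{10}^2\le C_{10}\big(\|w'\|_2^2+\|w\|_2^2\big),\qquad\forall\,w\in H^1(\R).
\end{equation}
The second one is an equality for $Q(t)=\cosh(4t)^{-1/4}$. From $Q'^2=Q^2-Q^{10}$ and $-Q''+Q=5Q^9$, we get $\int Q^{10}=M/3$ and $\int(Q'^2+Q^2)=5M/3$, where $M:=\int Q^2$. Hence
\begin{equation}\label{C10}
C_{10}^5=\frac{3^4}{5^5M^4},\qquad M=\frac{\Gamma(1/4)^2}{4\sqrt{2\pi}}=1.3110\ldots
\end{equation}
By scaling and duality, for every $\mu>0$ and $g\ge0$,
\begin{equation}\label{dualnagy}
\iint_{\R^2}\frac{e^{-\mu|t-s|}}{2\mu}\,g(t)g(s)\,dt\,ds\le C_{10}\,\mu^{-6/5}\|g\|_{10/9}^2.
\end{equation}

\section{An associated family of maximization problems}\label{sect-ass}

For $\e>0$, define
\[
q_\e(u):=\|Lu\|_2^2+\e^2\|u\|_2^2,\qquad F(\e):=\e^{2(1-\theta)}\sup_{u\ne0}\frac{\|u\|_p^2}{q_\e(u)},
\]
and set
\[
F_*:=\sup_{\e>0}F(\e),\qquad F_0:=\limsup_{\e\to0}F(\e).
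\]
Real functions suffice to compute $F(\e)$. Indeed, if $u=u_1+iu_2$ with $u_1,u_2$ real, then $q_\e(u)=q_\e(u_1)+q_\e(u_2)$ and $\|u\|_p^2\le\|u_1\|_p^2+\|u_2\|_p^2$.

For $X,Y>0$ one has
\begin{equation}\label{young}
\min_{\e>0}\e^{-2(1-\theta)}(X+\e^2Y)=\Theta X^\theta Y^{1-\theta},
\end{equation}
and the minimum is reached at $\e^2=\sigma X/Y$. It follows that
\begin{equation}\label{KF}
K^\theta=\Theta F_*\qquad\text{and}\qquad W(u)^\theta\le\Theta F(\e(u)),\quad\text{where }\ \e(u):=\sqrt\sigma\,\frac{\|Lu\|_2}{\|u\|_2}.
\end{equation}
In particular $0<F_*<\infty$.

\begin{prop}\label{criterion}
Assume $F_0<F_*$. If $\|u_n\|_2^2\to c_0$ and $W(u_n)\to K$, then, up to translations, a subsequence of $\{u_n\}$ converges in $H^2(\R^N)$ to an element of $\cM$. In particular, $\cM$ is nonempty and compact up to translations.
\end{prop}

\begin{proof}
By \eqref{KF}, $F(\e(u_n))\to F_*$. Hence $\e(u_n)$ stays away from $0$. So do $\|Lu_n\|_2$ and $\|u_n\|_p^p=W(u_n)\|Lu_n\|_2^2\|u_n\|_2^{2\sigma}$, and Lemma~\ref{compact} applies.
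\end{proof}

\begin{lem}\label{interior}
If $\sigma>\sigma_N$, then $F_0=0$.
\end{lem}

\begin{proof}
The second inequality in \eqref{range} is then strict for $\eta=\theta$, so \eqref{FJMM} holds for some $\eta>\theta$. This gives $\|u\|_p^2\le C\e^{-2(1-\eta)}q_\e(u)$, that is, $F(\e)\le C\e^{2(\eta-\theta)}$.
\end{proof}

\section{The level of vanishing in dimensions one and two}\label{sect-van}

In this section we bound $F_0$ from above when $\sigma=\sigma_N$ and $N\le2$. Frequencies away from the unit sphere are harmless, since for $\rho>0$
\begin{equation}\label{far}
\|r\|_p\le C\|r\|_{H^2}\le C_\rho\|Lr\|_2\qquad\text{if }\ \wh r=0\ \text{ on }\ \big\{\big||\xi|-1\big|\le\rho/2\big\}.
\end{equation}

\begin{prop}\label{up1}
If $N=1$ and $\sigma=2$, then $(\Theta F_0)^3\le\frac5{2\pi^2}<0.254$.
\end{prop}

\begin{proof}
Here $p=6$ and $\theta=1/3$. Fix $\rho\in(0,1/3)$, and let $u$ be real with $q_\e(u)=\e^{4/3}$. Define $v$ by $\wh v=\mathbf 1_{[1-\rho,1+\rho]}\wh u$, and put $w:=e^{-ix}v$. By \eqref{far}, $\|u-v-\bar v\|_6\le C_\rho\e^{2/3}$. For $j\ne3$, the Fourier transform of $v^j\bar v^{6-j}$ vanishes near $0$. Hence $\|v+\bar v\|_6^6=20\|w\|_6^6$. Moreover,
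\[
(2-\rho)^2\|w'\|_2^2+\e^2\|w\|_2^2\le q_\e(v)\le\tfrac12\e^{4/3},
\]
so that $\Theta^3(2-\rho)^2\|w'\|_2^2\|w\|_2^4\le1/8$ by \eqref{young}. Now \eqref{nagy} gives
\[
\Theta^3\|v+\bar v\|_6^6\le\frac{10}{\pi^2(2-\rho)^2}.
\]
We take the supremum over $u$, let $\e\to0$, and then let $\rho\to0$.
\end{proof}

\begin{prop}\label{up2}
If $N=2$ and $\sigma=4/3$, then $F_0^7\le\dfrac{3^5}{2^{11}\,5^4M^4}<6.5\cdot10^{-5}$.
\end{prop}

The proof rests on three lemmas. In the rest of the section $p=14/3$, $p'=14/11$ and $2(1-\theta)=8/7$, and points of $\R^2$ are written $(t,y)$. Given a real function $h\in C^2(\R)$ with $h''\ge1$, we denote by $U(t)$ the unitary Fourier multiplier on $L^2(\R_y)$ with symbol $e^{-ith}$.

The first lemma is Foschi's argument \cite{Fo07}, combined with a comparison of convolution measures of the kind introduced by Oliveira e Silva and Quilodr\'an \cite{OQ}.

\begin{lem}\label{strichartz}
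For all $g\in L^2(\R)$, one has $\int_\R\|U(t)g\|_p^7\,dt\le3^{-1/2}\|g\|_2^7$.
\end{lem}

\begin{proof}
By H\"older's inequality, $\|U(t)g\|_p^7\le\|g\|_2\|U(t)g\|_6^6$. So it suffices to prove that $\int\|U(t)g\|_6^6\,dt\le3^{-1/2}\|g\|_2^6$, and we may assume $\wh g\in C_c^\infty$.

For $\eta\in\R^3$, let $\Pi(\eta):=(\sum\eta_j,\sum h(\eta_j))$. Write $\eta=\frac\zeta3(1,1,1)+r\omega$, where $r>0$ and $\omega$ runs over the unit circle orthogonal to $(1,1,1)$. Then $d\eta=3^{-1/2}r\,dr\,d\omega\,d\zeta$. For fixed $\zeta$ and $\omega$, the function $H(r):=\sum h(\zeta/3+r\omega_j)$ satisfies $H'(0)=0$ and $H''\ge1$. Thus $r\le H'(r)$. Therefore the image under $\Pi$ of the Lebesgue measure of $\R^3$ is at most $2\pi/\sqrt3$ times the Lebesgue measure of $\R^2$.

By the Cauchy--Schwarz inequality, the image of $\wh g(\eta_1)\wh g(\eta_2)\wh g(\eta_3)\,d\eta$ then has a density $D$ with $\|D\|_2^2\le\frac{2\pi}{\sqrt3}\|\wh g\|_2^6=\frac{(2\pi)^4}{\sqrt3}\|g\|_2^6$. Since
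\[
(U(t)g)^3(y)=(2\pi)^{-3}\iint e^{i(y\zeta-ts)}D(\zeta,s)\,d\zeta\,ds,
\]
Plancherel's formula gives $\int\|U(t)g\|_6^6\,dt=(2\pi)^{-4}\|D\|_2^2$, and the claim follows.
\end{proof}

\begin{lem}\label{intervals}
Let $\phi\in H^1(\R;L^2(\R))$ and $v(t,\cdot):=U(t)\phi(t)$. For every $\mu>0$,
\[
\|v\|_{p}^2\le B\mu^{-8/7}\big(\|\partial_t\phi\|_2^2+\mu^2\|\phi\|_2^2\big),\qquad\text{where}\quad B^7:=\frac{C_{10}^5}{12},
\]
and all the norms are taken on $\R^2$.
\end{lem}

\begin{proof}
Take $Z\in C_c^\infty(\R^2)$ with $\|Z\|_{p'}=1$. Put $\chi(t):=U(-t)Z(t,\cdot)$ and $f(t):=\|Z(t,\cdot)\|_{p'}^{p'}$, so that $\int f=1$. On the set of intervals $I=[a,b]$, $a<b$, consider the measure $d\nu=\frac\mu2e^{-\mu(b-a)}\,da\,db$. It satisfies
\begin{equation}\label{green}
\nu\{I:\ s,t\in I\}=\frac{e^{-\mu|t-s|}}{2\mu},
\end{equation}
which is the Green function of $-\partial_t^2+\mu^2$. Since $\langle v,Z\rangle=\langle\phi,\chi\rangle$, the Cauchy--Schwarz inequality gives
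\[
|\langle v,Z\rangle|^2\le\big(\|\partial_t\phi\|_2^2+\mu^2\|\phi\|_2^2\big)\,J,\qquad
J:=\langle\chi,(-\partial_t^2+\mu^2)^{-1}\chi\rangle=\int\Big\|\int_I\chi(t)\,dt\Big\|_{L^2(\R)}^2d\nu(I).
\]
We apply the dual form of Lemma~\ref{strichartz}, and then H\"older's inequality with $\frac{11}{12}=\frac56\cdot\frac9{10}+\frac16$:
\[
\Big\|\int_I\chi\Big\|_{L^2(\R)}^2\le3^{-1/7}\Big(\int_If^{11/12}\Big)^{12/7}\le3^{-1/7}\Big(\int_If^{9/10}\Big)^{10/7}\Big(\int_If\Big)^{2/7}.
\]
H\"older's inequality for $\nu$, together with \eqref{green} and \eqref{dualnagy}, now yields
\[
J\le3^{-1/7}\Big[\int\Big(\int_If^{9/10}\Big)^2d\nu\Big]^{5/7}\Big[\int\Big(\int_If\Big)d\nu\Big]^{2/7}\le3^{-1/7}\big(C_{10}\mu^{-6/5}\big)^{5/7}(2\mu)^{-2/7}=B\mu^{-8/7}.\qedhere
\]
\end{proof}

Two antipodal arcs interact in $L^p$. This effect is known from the study of Stein--Tomas maximizers in \cite{CS,FLS}, and the next lemma accounts for it.

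\begin{lem}\label{arcs}
Let $\rho\in(0,1/2)$ and $|e|=1$. Let $u=v+\bar v$, where $v\in L^2(\R^2)$ and $\wh v$ is supported in $\{|\xi-e|\le\rho\}$. Then, for all $\e>0$,
\[
\|u\|_p^2\le B_\rho\,\e^{-8/7}q_\e(u),\qquad B_\rho:=\tfrac12\big(720^{1/14}+2\pi\rho\big)^2(2-2\rho)^{-6/7}B.
\]
\end{lem}

\begin{proof}
After a rotation, $e=(1,0)$. Choose $h$ with $h''\ge1$ and $h(\eta)=-\sqrt{1-\eta^2}$ for $|\eta|\le1/2$. On the support of $\wh v$,
\[
|\xi|^2-1=(\xi_1+h(\xi_2))(\xi_1-h(\xi_2))\qquad\text{and}\qquad\xi_1-h(\xi_2)\ge2-2\rho.
\]
With $\phi(t):=U(-t)v(t,\cdot)$ and $\mu:=\e/(2-2\rho)$, this gives $q_\e(v)\ge(2-2\rho)^2(\|\partial_t\phi\|_2^2+\mu^2\|\phi\|_2^2)$. As $q_\e(u)=2q_\e(v)$, Lemma~\ref{intervals} yields
\[
\|v\|_p^2\le\tfrac12(2-2\rho)^{-6/7}B\,\e^{-8/7}q_\e(u).
\]

It remains to compare $\|u\|_p$ with $\|v\|_p$. The means of $|2\cos s|^4$ and $|2\cos s|^6$ are $6$ and $20$. By H\"older's inequality, the mean of $|2\cos s|^p$ is at most $720^{1/3}$. Averaging in $s$, we find $s\in[-\pi,\pi]$ such that $\|2\operatorname{Re}(e^{is}v)\|_p\le720^{1/14}\|v\|_p$. The function $e^{-it}v$ has its $t$-frequencies in $[-\rho,\rho]$, so Bernstein's inequality gives $\|\partial_t(e^{-it}v)\|_p\le\rho\|v\|_p$. Hence $\|v(\cdot+se)-e^{is}v\|_p\le\pi\rho\|v\|_p$, and
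\[
\|u\|_p=\|2\operatorname{Re}v(\cdot+se)\|_p\le\big(720^{1/14}+2\pi\rho\big)\|v\|_p.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{up2}}]
Choose $\e_n\to0$ and real functions $u_n$ with $q_{\e_n}(u_n)=\e_n^{8/7}$ and $\|u_n\|_p^2\to F_0$. Set $g_n(\xi):=(|\xi|^2-1)^2+\e_n^2$, and fix $\rho\in(0,1/2)$.

\medbreak
\noindent\textbf{Step 1:} \textit{Splitting into pairs of arcs.}

Let $\nu_n$ be the image of the probability measure $(2\pi)^{-2}\e_n^{-8/7}g_n|\wh u_n|^2d\xi$ under the map $\xi\mapsto\arg\xi\in\R/\pi\mathbb Z$. Along a subsequence, $\nu_n$ converges weakly to a probability measure $\nu_\infty$. Cut $\R/\pi\mathbb Z$ into finitely many arcs of length at most $\rho$, at points which are not atoms of $\nu_\infty$, and remove small neighborhoods of these points. We obtain disjoint closed arcs $\Gamma_1,\dots,\Gamma_\ell$ such that the closure $\Gamma_0$ of the complement of their union satisfies $\nu_\infty(\Gamma_0)\le\rho$. Hence $\limsup\nu_n(\Gamma_0)\le\rho$. For $1\le j\le\ell$, let
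\[
\Omega_j:=\big\{\xi:\ \big||\xi|-1\big|\le\rho/2,\ \arg\xi\in\Gamma_j\big\},\qquad\wh u_{n,j}:=\mathbf 1_{\Omega_j}\wh u_n.
\]
By \eqref{far} and the definition of $F_*$,
\begin{equation}\label{rest}
\limsup_{n\to\infty}\Big\|u_n-\sum_ju_{n,j}\Big\|_p\le\sqrt{\rho F_*}.
\end{equation}
Each $u_{n,j}$ is real and has the form required in Lemma~\ref{arcs}. Since the sets $\Omega_j$ are disjoint,
\begin{equation}\label{sum}
\sum_j\|u_{n,j}\|_p^2\le B_\rho.
\end{equation}

\noindent\textbf{Step 2:} \textit{If $j\ne k$, then $\|u_{n,j}u_{n,k}\|_{p/2}\to0$.}

This is the classical bilinear estimate for transversal arcs. By the Cauchy--Schwarz inequality in Fourier variables,
\[
\|u_{n,j}u_{n,k}\|_2^2\le C\e_n^{16/7}\sup_{\zeta\in\R^2}\int_{\Omega_j\cap(\zeta-\Omega_k)}\frac{d\xi}{g_n(\xi)\,g_n(\zeta-\xi)}.
\]
The domain of integration is empty if $\zeta=0$. Otherwise the map $\xi\mapsto(|\xi|^2,|\zeta-\xi|^2)$ is at most two-to-one. Its Jacobian $4|\det(\xi,\zeta-\xi)|$ is bounded from below on this domain, uniformly in $\zeta$, because $\Gamma_j$ and $\Gamma_k$ are at a positive distance in $\R/\pi\mathbb Z$. So the integral is at most $C\e_n^{-2}$, and $\|u_{n,j}u_{n,k}\|_2^2\le C\e_n^{2/7}$. The functions $u_{n,j}$ have their frequencies in a fixed ball, so they are bounded in $L^\infty$ by \eqref{sum}. As $p/2>2$, the claim follows.

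\medbreak
\noindent\textbf{Step 3:} \textit{Conclusion.}

We use the elementary inequality $|\sum a_j|^p\le\sum|a_j|^p+C_\ell\sum_{j\ne k}|a_j|^{p-2}|a_ja_k|$. With Step 2 and \eqref{sum}, it gives $\limsup\|\sum_ju_{n,j}\|_p^p\le B_\rho^{p/2}$. By \eqref{rest}, $\sqrt{F_0}\le\sqrt{B_\rho}+\sqrt{\rho F_*}$. Letting $\rho\to0$ and using \eqref{C10}, we obtain
\[
F_0^7\le\frac{720}{2^{13}}\cdot\frac{C_{10}^5}{12}=\frac{3^5}{2^{11}\,5^4M^4}.
\]
The numerical bound follows from $M^4>1.31^4>2.94$.
\end{proof}

\section{Two testing functions}\label{sect-test}

We now show that $F_*$ exceeds the bounds of the previous section.

\begin{lem}\label{test1}
If $N=1$ and $\sigma=2$, then $(\Theta F_*)^3=K>0.26$.
\end{lem}

\begin{proof}
Let $V(x):=(1-x^2/3)e^{-x^2/2}$. Then $\wh V(\xi)=\frac{\sqrt{2\pi}}3(2+\xi^2)e^{-\xi^2/2}$, and
\[
\|V\|_2^2=\tfrac34\sqrt\pi,\qquad\|V'\|_2^2=\tfrac{55}{72}\sqrt\pi,\qquad\|V''\|_2^2=\tfrac{91}{48}\sqrt\pi.
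\]
The mean of $x^2$ with respect to the weight $e^{-3x^2}$ is $1/6$, so Jensen's inequality gives $\|V\|_6^6\ge\sqrt{\pi/3}\,(17/18)^6$. For $k^2=2/3$ we get
\[
W(V(k\,\cdot))=\frac{\|V\|_6^6}{\|V\|_2^4\big(k^2\|V''\|_2^2-2\|V'\|_2^2+k^{-2}\|V\|_2^2\big)}\ge\frac{64}{31\sqrt3\,\pi}\Big(\frac{17}{18}\Big)^6=0.269\ldots\qedhere
\]
\end{proof}

\begin{lem}\label{test2}
If $N=2$ and $\sigma=4/3$, then $F_*^7>7\cdot10^{-5}$.
\end{lem}

\begin{proof}
For $s>0$, let $f(x):=e^{-|x|^2/(2s)}$ and $u:=(L^2+\e^2)^{-1}f$. Since $q_\e(u)=\langle f,u\rangle\le\|f\|_{p'}\|u\|_p$, we have $F(\e)\ge\e^{8/7}\langle f,u\rangle/\|f\|_{p'}^2$. Here $\|f\|_{p'}^2=(11\pi s/7)^{11/7}$. The substitution $z=|\xi|^2-1$ gives
\[
\langle f,u\rangle=\frac{\pi s^2e^{-s}}\e\,I,\qquad I:=\int_{-1}^\infty\frac{\e\,e^{-sz}}{z^2+\e^2}\,dz.
\]
Using $e^{-sz}\ge1-sz$ on $[-1,2]$, we find
\[
I\ge\arctan\frac1\e+\arctan\frac2\e-\frac{s\e}2\log\frac{4+\e^2}{1+\e^2}\ge\pi-\frac{3\e}2-s\e\log2.
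\]
Take $s=3/7$ and $\e=1/5$. Then $I>2.78$, and
\[
F(1/5)^7\ge\frac1{5\pi^4e^3}\Big(\frac37\Big)^3\Big(\frac7{11}\Big)^{11}(2.78)^7=(7.15\ldots)\cdot10^{-5}.\qedhere
\]
\end{proof}

\section{The cubic case, proof of Theorem~\ref{th1}}\label{sect-cubic}

Let $\sigma=1$ and $N\in\{3,4\}$, so that $p=4$, $\theta=1/2$ and $\Theta=2$. Consider the extension operator
\[
\cE:L^2(\Sp)\to L^4(\R^N),\qquad\cE g(x):=\int_{\Sp}e^{ix\cdot\omega}g(\omega)\,d\omega.
\]
We have $\cE1=(2\pi)^{N/2}\psi$. We rely on the following known results.
\begin{itemize}
\item[(A)] The quotient $\|\cE g\|_4/\|g\|_2$ is maximized exactly by the functions $g(\omega)=b\,e^{iy\cdot\omega}$, with $b\in\mathbb C\setminus\{0\}$ and $y\in\R^N$. See \cite{Fo15} for $N=3$, and \cite{CO} for $3\le N\le7$.
\item[(B)] Normalized maximizing sequences for this quotient are precompact in $L^2(\Sp)$, up to multiplication by functions $e^{iy_n\cdot\omega}$. See \cite{FLS} for $N=3$, and \cite{FVV} for $N=4$, where the exponent $4$ is above the Stein--Tomas endpoint.
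\end{itemize}
Fact (B) is only needed in Section~\ref{sect-limit}. From (A) and the classical integrals $\int_0^\infty r^{-2}\sin^4r\,dr=\pi/4$ and $\int_0^\infty r^{-1}J_1(r)^4\,dr=\pi^{-2}$, we get $\|\cE\|^4=16\pi^4$ for $N=3$, and $\|\cE\|^4=128\pi^4$ for $N=4$.

We define operators from $L^{4/3}(\R^N)$ to $L^4(\R^N)$ by
\[
T_\e:=\e(L^2+\e^2)^{-1}\quad(\e>0),\qquad T_0:=\frac\pi2(2\pi)^{-N}\cE\cE^*.
\]
By duality, $F(\e)=\|T_\e\|$, and
\begin{equation}\label{kappa}
\kappa:=\|T_0\|=\frac14\quad\text{if }N=3,\qquad\kappa=\frac{\sqrt2}{4\pi}\quad\text{if }N=4.
\end{equation}
The limit of $F$ in the next lemma is contained in \cite[Theorem 1.3]{LW}. What we need in addition is the strict inequality.

\begin{lem}\label{strict}
One has $F(\e)<\kappa$ for all $\e>0$. As $\e\to0$, $T_\e f\to T_0f$ in $L^4$ for each $f\in L^{4/3}$, and $F(\e)\to\kappa$.
\end{lem}

\begin{proof}
For $s>0$, let $D_sf:=s^{-3N/8}f(\cdot/\sqrt s)$. This is an isometry of $L^{4/3}$. Its adjoint $D_s^*u=s^{N/8}u(\sqrt s\,\cdot)$ is an isometry of $L^4$. Both depend continuously on $s$ in the strong sense. Polar coordinates $\xi=\sqrt s\,\omega$ give, first for Schwartz functions and then by density,
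\begin{equation}\label{polar}
T_\e f=\int_0^\infty D_s^*T_0D_sf\,d\mu_\e(s),\qquad d\mu_\e(s):=\frac1\pi\,\frac{\e\,s^{-a}}{(s-1)^2+\e^2}\,ds,\qquad a:=1-\frac N4.
\end{equation}
For $N=4$, the total mass of $\mu_\e$ is $1-\frac1\pi\arctan\e$. For $N=3$, we take imaginary parts in the identity $\int_0^\infty\frac{s^{-a}}{s-z}\,ds=\frac\pi{\sin\pi a}(-z)^{-a}$ at $z=1+i\e$, and obtain
\[
\mu_\e\big((0,\infty)\big)=(1+\e^2)^{-1/8}\,\frac{\sin\big((\pi-\arctan\e)/4\big)}{\sin(\pi/4)}.
\]
In both cases the mass is less than $1$, so $\|T_\e\|<\kappa$. As $\e\to0$, the mass tends to $1$ and concentrates at $s=1$. This gives the strong convergence, and therefore $\liminf\|T_\e\|\ge\kappa$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th1}}]
i) By Proposition~\ref{criterion}, it is enough to check that $F_0<F_*$. If $\sigma>\sigma_N$, this is Lemma~\ref{interior}. If $\sigma=\sigma_N>1$, then $N=1$ or $N=2$. For $N=1$ we use Proposition~\ref{up1} and Lemma~\ref{test1}. For $N=2$ we use Proposition~\ref{up2} and Lemma~\ref{test2}.

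ii) By Lemma~\ref{strict} and \eqref{KF}, $K=4\kappa^2$, and $W(u)\le4F(\e(u))^2<K$ for every $u\ne0$. Hence $\cM$ is empty. By \eqref{kappa}, $K=1/4$ for $N=3$ and $K=1/(2\pi^2)$ for $N=4$. The values of $c_0$ now follow from \eqref{c0}.

The last assertion follows from i), ii) and Theorem~\ref{known}.
\end{proof}

\section{Behavior of the minimizers as $c\to c_0$, proof of Theorem~\ref{th2}}\label{sect-limit}

In the next two lemmas we keep the setting of Section~\ref{sect-cubic}. Let $\Psi$ be the positive multiple of $\psi$ with $\|\Psi\|_4^2=1/\kappa$. We consider real functions $w_n\in L^4(\R^N)$ such that
\begin{equation}\label{wn}
w_n=T_{\e_n}(w_n^3),\qquad0<\e_n\to0,\qquad\|w_n\|_4^2\to1/\kappa.
\end{equation}

\begin{lem}\label{profile}
Assume \eqref{wn}. After translations and changes of sign, we have, for large $n$,
\begin{equation}\label{normal}
\int_{\R^N}w_n\Psi^2\nabla\Psi\,dx=0,\qquad\text{and}\qquad w_n\to\Psi\ \text{ in }L^4(\R^N).
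\end{equation}
\end{lem}

\begin{proof}
We first prove the convergence. Since the limit is prescribed, it is enough to do so along a subsequence. Let $f_n:=w_n^3/\|w_n\|_4^3$, so that $\|f_n\|_{4/3}=1$. By \eqref{polar} and \eqref{wn},
\[
\int_0^\infty\langle D_sf_n,T_0D_sf_n\rangle\,d\mu_{\e_n}(s)=\langle f_n,T_{\e_n}f_n\rangle=\|w_n\|_4^{-2}\to\kappa.
\]
The integrand lies in $[0,\kappa]$, and $\mu_{\e_n}$ has mass less than $1$ and concentrates at $1$. So there is $s_n\to1$ such that $\tilde f_n:=D_{s_n}f_n$ satisfies $\|\cE^*\tilde f_n\|_2\to\|\cE\|$.

Put $g_n:=\cE^*\tilde f_n/\|\cE^*\tilde f_n\|_2$. Then $\langle\tilde f_n,\cE g_n\rangle\to\|\cE\|$, so $\{g_n\}$ is a maximizing sequence. Translating $w_n$ multiplies $g_n$ by a function $e^{iy\cdot\omega}$. By (A) and (B), we may thus assume that $g_n$ converges to a constant. This constant is real because $\cE g_n$ is real, and it is positive after a change of sign. Hence $\langle\tilde f_n,\Psi\rangle\to\|\Psi\|_4$. By the uniform convexity of $L^{4/3}$, $\tilde f_n\to\Psi^3/\|\Psi\|_4^3$. Since $s_n\to1$, $f_n$ has the same limit. Therefore $w_n^3\to\Psi^3$ in $L^{4/3}$. As $|a-b|^3\le4|a^3-b^3|$ for real $a,b$, we get $w_n\to\Psi$ in $L^4$.

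The $C^1$ functions $y\mapsto\int w_n(x)\Psi^3(x-y)\,dx$ now converge uniformly to $y\mapsto\int\Psi(x)\Psi^3(x-y)\,dx$. All these functions vanish at infinity. By H\"older's inequality, the limit has its only maximum at $y=0$. So, for large $n$, they have maximum points $y_n\to0$. Replacing $w_n$ by $w_n(\cdot+y_n)$ gives \eqref{normal}.
\end{proof}

\begin{lem}\label{unique}
Let $\{w_n\}$ and $\{\tilde w_n\}$ satisfy \eqref{wn} and \eqref{normal}, with the same $\e_n$. Then $w_n=\tilde w_n$ for large $n$. In particular, $w_n$ is radial for large $n$.
\end{lem}

\begin{proof}
The last assertion follows from the first one, applied to $\tilde w_n=w_n\circ R_n$ for an arbitrary sequence $R_n\in O(N)$. Suppose that $w_n\ne\tilde w_n$ along a subsequence, and set $z_n:=(w_n-\tilde w_n)/\|w_n-\tilde w_n\|_4$. Then
\[
z_n=T_{\e_n}(V_nz_n),\qquad V_n:=w_n^2+w_n\tilde w_n+\tilde w_n^2\to3\Psi^2\ \text{ in }L^2.
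\]
We may assume that $z_n\rightharpoonup z$ in $L^4$.

\medbreak
\noindent\textbf{Step 1:} \textit{We have $\|z\|_4=1$ and $z=3T_0(\Psi^2z)$.}

Let $\chi$ be a Schwartz function with $\wh\chi=1$ on $\{|\xi|\le2\}$. The operator $f\mapsto T_\e f-\chi*T_\e f$ has norm $O(\e)$ from $H^{-2}$ to $H^2$, hence also from $L^{4/3}$ to $L^4$. So $z_n-\chi*z_n\to0$ in $L^4$. The functions $\chi*z_n$ are uniformly bounded and converge pointwise. Thus $z_n\to z$ in $L^4_{\rm loc}$, which implies $V_nz_n\to3\Psi^2z$ in $L^{4/3}$. By Lemma~\ref{strict}, $z_n\to3T_0(\Psi^2z)$ strongly in $L^4$, and the claim follows.

\medbreak
\noindent\textbf{Step 2:} \textit{The function $z$ is a linear combination of $\partial_1\Psi,\dots,\partial_N\Psi$.}

Define $\Lambda g:=\frac\pi2(2\pi)^{-N}\cE^*(\Psi^2\cE g)$ on $L^2(\Sp)$. By Step 1, $z=\cE g$ for some $g$ with $\Lambda g=g/3$. Passing to the limit in \eqref{wn} gives $\Psi=T_0(\Psi^3)$, that is, $\Lambda1=1$.

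The kernel of $\Lambda$ is a multiple of $\wh{\Psi^2}(\omega-\omega')$. The function $\wh{\Psi^2}$ is a multiple of the convolution of the surface measure with itself, namely of $|\zeta|^{-1}(4-|\zeta|^2)^{(N-3)/2}\mathbf 1_{|\zeta|<2}$. In terms of the angle $\vartheta$ between $\omega$ and $\omega'$, the kernel is therefore a multiple of $1/\sin(\vartheta/2)$ if $N=3$, and of $\cot(\vartheta/2)$ if $N=4$. As in \cite{Fo15,CO}, we use the Funk--Hecke formula to find the eigenvalue $\Lambda_\ell$ of $\Lambda$ on spherical harmonics of degree $\ell$. For $N=3$ the kernel is the Coulomb kernel, and $\Lambda_\ell=1/(2\ell+1)$. For $N=4$,
\[
\Lambda_\ell=\frac1{2(\ell+1)}\int_0^\pi(1+\cos\vartheta)\sin((\ell+1)\vartheta)\,d\vartheta=
\begin{cases}1/(\ell+1)^2&\text{if $\ell$ is even},\\ 1/(\ell(\ell+2))&\text{if $\ell$ is odd}.\end{cases}
\]
In both cases $\Lambda_\ell=1/3$ only for $\ell=1$. Since $\cE(\omega_j)=-i\partial_j\cE1$, the claim follows.

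\medbreak
Finally, \eqref{normal} gives $\int z\Psi^2\nabla\Psi=0$. By Step 2, $\int\Psi^2|z|^2=0$. Hence $z=0$, in contradiction with Step 1.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th2}}]
Since $\Phi(u_n)<0$, we have $c_n^{-\sigma}<W(u_n)\le K$. Thus $W(u_n)\to K$ and $\|u_n\|_p^p/\|Lu_n\|_2^2\to1$. Equation \eqref{EL} reads
\[
L^2u_n+\Big(\frac{\lambda_n}2-1\Big)u_n=(\sigma+1)|u_n|^{2\sigma}u_n.
\]
Testing it with $u_n$, we find
\begin{equation}\label{mult}
\Big(\frac{\lambda_n}2-1\Big)c_n=(\sigma+1)\|u_n\|_p^p-\|Lu_n\|_2^2=(\sigma+o(1))\|u_n\|_p^p.
\end{equation}

i) We have seen that $F_0<F_*$, so Proposition~\ref{criterion} applies to every subsequence of $\{u_n\}$. In particular $\liminf\|u_n\|_p>0$, and \eqref{mult} gives $\liminf\lambda_n>2$.

ii) Here $\cM$ is empty, so $\|u_n\|_4\to0$ by Lemma~\ref{compact}. By \eqref{mult}, $\e_n:=(\lambda_n/2-1)^{1/2}$ is positive and tends to $0$. It is proved in \cite{FJMM} that minimizers of mass $c_n>c_0$ are real up to a constant phase, so we take $u_n$ real. Then $w_n:=(2/\e_n)^{1/2}u_n$ solves $w_n=T_{\e_n}(w_n^3)$. By \eqref{mult},
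\[
\|w_n\|_4^4=4\e_n^{-2}\|u_n\|_4^4\to4c_0=\kappa^{-2}.
\]
So \eqref{wn} holds, and Lemmas~\ref{profile} and~\ref{unique} complete the proof.
\end{proof}

\section{Some consequences and related problems}\label{sect-ext}

\subsection{Stability at the threshold}
Any sequence in $S(c_0)$ with $\|Lu_n\|_2\to0$ is minimizing, and it tends to $0$ in $L^p$ by \eqref{GN}. Nevertheless, the argument of Cazenave and Lions \cite{CL} still works, because it only involves sequences that stay close to $\cM$. We use the local well-posedness of \eqref{nls} in $H^2(\R^N)$, with conservation of mass and energy \cite{Pa}. By coercivity, solutions of mass less than $c^*$ are global.

\begin{prop}
If $\sigma_N\le\sigma\le4/N$ and $\sigma>1$, then $\cM$ is orbitally stable in $H^2(\R^N)$.
\end{prop}

\begin{proof}
By Theorem~\ref{th1}, $\cM$ is bounded and $\inf_{u\in\cM}\|u\|_p>0$. Suppose that stability fails. By continuity in time, for every small $\delta>0$ there are solutions $\varphi_n$ and times $t_n$ with $\operatorname{dist}(\varphi_n(0),\cM)\to0$ and $\operatorname{dist}(\varphi_n(t_n),\cM)=\delta$. If $\delta$ is small enough, $\|\varphi_n(t_n)\|_p$ stays away from $0$. By the conservation laws, Lemma~\ref{compact} ii) applies to $\{\varphi_n(t_n)\}$, and we reach a contradiction.
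\end{proof}

\subsection{Least action solutions}
As in \cite{LW}, we call ground state of \eqref{EL} a solution which minimizes the quotient $(\gamma\|\Delta u\|_2^2-\beta\|\nabla u\|_2^2+\lambda\|u\|_2^2)/\|u\|_p^2$. For $\lambda>\beta^2/(4\gamma)$, ground states exist and are real up to a constant phase \cite[Theorem 1.1]{LW}.

\begin{prop}\label{action}
Let $\sigma=1$ and $N\in\{3,4\}$. If $\lambda-\beta^2/(4\gamma)>0$ is small enough, the ground state of \eqref{EL} is unique up to translations and constant phases, and it is radial about some point.
\end{prop}

\begin{proof}
Let $u$ be a real ground state for $\lambda=2+2\e^2$, and let $w:=(2/\e)^{1/2}u$. Then $w=T_\e(w^3)$ and $q_\e(w)=\e\|w\|_4^4$. Hence $\|w\|_4^{-2}=F(\e)$, which tends to $\kappa$ as $\e\to0$. So any sequence of real ground states with $\e_n\to0$ gives rise to \eqref{wn}, and Lemmas~\ref{profile} and~\ref{unique} apply.
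\end{proof}

For $N=3$, this shows that the range $2<p<4$ in the symmetry breaking result \cite[Theorem 1.2]{LW} cannot be extended to $p=4$.

\subsection{Open problems}
For $\sigma>1$ we have no closed formula for $c_0$. We also do not know whether the elements of $\cM$ are radial when $N=2,3$. The computations of \cite{KR} for $N=2$ and $\sigma=3/2$ suggest that they may be. For $\sigma=1$, Proposition~\ref{action} gives uniqueness at a fixed frequency. Uniqueness at a fixed mass close to $c_0$ would follow from the strict monotonicity of the mass along this branch, which we have not proved.

\end{document}
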